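\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}

\begin{document}
\title{Poncelet curves related to two conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
We study where the projection $(S,C)\mapsto C$ from Poncelet pairs of degree $c$ to plane curves fails to be injective. For every $c\ge5$ this happens on a set of dimension exactly $13$. For $c\ge31$ every Poncelet curve which contains no line determines its conic. Some smooth Poncelet quintics and sextics do not.
}

\section*{Introduction}

A complex plane curve $C$ of degree $c$ which passes through all vertices of a complete $(c+1)$-gon circumscribed about a smooth conic $S$ is said to be Poncelet related to $S$. By Darboux's theorem \cite{D} the polygon then moves in a pencil. Such curves occur as curves of jumping lines of stable rank-2 bundles (\cite{B}, \cite{Tr}). The pairs $(S,C)$ form a variety of dimension $2c+5$, and one asks whether $C$ determines $S$.

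Toma \cite{To} proved that it does when $c\ge5$ and $C$ is general. His main tool is the bound $c$ for the dimension of the family of curves related to two given conics. This confines the exceptional pairs to a set of dimension at most $c+10$. Le Potier and Tikhomirov \cite{LT} proved the generic injectivity of Barth's morphism for $c\ge4$, which covers Poncelet quartics. S\'epulcre \cite{Se} used these theorems to study the degree of the variety of Poncelet curves. All these results concern the general curve.

Here we replace Toma's bound $c$ by the exact value $3$, and deduce that the exceptional pairs form a set of dimension exactly $13$ for all $c\ge5$. We then show that a curve related to two conics consists of common tangents of these conics and of a curve of degree at most $30$. In particular \emph{every} irreducible Poncelet curve of degree at least $31$ has a unique conic.

The last section gives a smooth quintic and a smooth sextic with two conics each, so uniqueness for all smooth curves does not hold in the whole range $c\ge5$. The best constant in place of $30$ is therefore at least $6$. We have not determined it.

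\section{Preliminaries}

We use the definitions and notation of \cite[\S1]{To}, which are based on \cite{Tr}. A parameter $t$ on a smooth conic $S$ gives affine coordinates $(s,p)$ in which $S$ is $s^2=4p$. Its tangents are the lines $\ell_t:\ t^2-st+p=0$ and the line at infinity $\ell_\infty$. The tangents $\ell_x$ and $\ell_y$ meet at $\varpi(x,y)=(x+y,xy)$, and $\varpi:\PP^1\times\PP^1\to\PP^2$ is a double cover.

Let $\Lambda=\langle P,Q\rangle$ be a pencil of binary forms of degree $c+1$, written as polynomials, and put $f=P/Q$. The {\bf Poncelet curve} $C(\Lambda)$ is the curve of degree $c$ with equation
\begin{equation}\label{bez}
F(s,p)=\frac{P(x)Q(y)-Q(x)P(y)}{x-y}=\frac{Q(x)Q(y)}{x-y}\bigl(f(x)-f(y)\bigr).
\end{equation}
These are the curves {\bf Poncelet related to} $S$. The map $\Lambda\mapsto C(\Lambda)$ is the Pl\"ucker embedding of the Grassmannian of pencils, and its image $Pon_{c,S}$ has dimension $2c$. As $S$ runs through the set $U$ of smooth conics, the pairs $(S,C(\Lambda))$ form an irreducible variety $Pon_{c,U}$ of dimension $2c+5$. We write $pr_2(S,C)=C$. Primes will always refer to a second conic $S'$, never to derivatives.

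\medskip
{\it Remarks.}
\begin{enumerate}
\item[1.1] The tangent $\ell_t$ lies in $C(\Lambda)$ exactly when $t$ is a base point of $\Lambda$. Adding or removing a tangent preserves the property of being related to $S$. All other components of $C(\Lambda)$ are simple, since the curve $f(x)=f(y)$ is reduced.
\item[1.2] If a line $m$ is not tangent to $S$, then $\varpi^{-1}(m)$ is the graph of an involution $\iota_m$ of $S$ with fixed points $m\cap S$. If $m\subset C(\Lambda)$, then $f\circ\iota_m=f$.
\item[1.3] Put $h_k=(x^{k+1}-y^{k+1})/(x-y)$, $y=\zeta x$ and $z=p/s^2=\zeta/(1+\zeta)^2$. Then
$$
\frac{h_k}{s^k}=\frac{1-\zeta^{k+1}}{(1-\zeta)(1+\zeta)^k}=\sum_{0\le 2j\le k}\binom{k-j}{j}(-z)^j .
$$
Hence, as formal series and for arbitrary $k$,
$$
H_k(z):=\frac1{(1-\zeta)(1+\zeta)^k}=\sum_{j\ge0}\binom{k-j}{j}(-z)^j .
$$
Indeed, the coefficients of $z^j$ on both sides are polynomials in $k$ which agree for large integers $k$.
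\end{enumerate}

\section{Injectivity of $pr_2$}

Let $N_c\subset Pon_{c,U}$ be the constructible set of pairs $(S,C)$ such that $C$ is also related to a smooth conic $S'\ne S$.

\medskip
{\bf Theorem.}
{\it
\begin{enumerate}
\item[(i)] For every $c\ge5$ the set $N_c$ has dimension $13$, that is, codimension $2c-8$.
\item[(ii)] If $c\ge31$ and $C\in Pon_{c,S}$ contains no tangent of $S$, then $S$ is the only conic to which $C$ is related.
\item[(iii)] For $c=5$ and $c=6$ there are pairs $(S,C)\in N_c$ with $C$ smooth.
\end{enumerate}}

{\it Remarks.}
\begin{enumerate}
\item[2.1] Part (i) contains the birationality theorem of \cite{To}.
\item[2.2] Some condition on tangents is needed in (ii) in every degree, because a sum of common tangents of two conics is related to both.
\end{enumerate}

Part (iii) is proved in Section 4. For the other parts we follow Toma in fixing two conics.

\medskip
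{\bf Proposition.}
{\it Let $S\neq S'$ be smooth conics.
\begin{enumerate}
\item[(A)] For every $c\ge2$ one has $\dim(Pon_{c,S}\cap Pon_{c,S'})=3$.
\item[(B)] If $C\in Pon_{c,S}\cap Pon_{c,S'}$ contains no common tangent of $S$ and $S'$, then $c\le30$.
\end{enumerate}}

Part (B) gives (ii). By Remark 1.1 it also shows that any curve related to $S$ and $S'$ is a sum of common tangents and of a curve of degree at most $30$ related to both. As there are at most four common tangents, every reduced Poncelet curve of degree at least $35$ has a unique conic.

Part (A) gives $\dim N_c\le 10+3$. For the opposite inequality, let $Y$ be the irreducible $13$-dimensional variety of quadruples $(S,C_3,d_1,d_2)$ with $C_3\in Pon_{3,S}$ and $d_1,d_2$ tangent to $S$. For $c\ge5$ the map
$$
Y\to Pon_{c,U},\qquad (S,C_3,d_1,d_2)\mapsto\bigl(S,\ C_3+d_1+(c-4)d_2\bigr)
$$
has finite fibres. So it suffices to show that the map $\rho:Y\to\PP^9\times\check\PP^2\times\check\PP^2$ which forgets $S$ is not generically injective.

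Suppose it were. Then it would be birational, its target having dimension $13$. For $C_3$ smooth, the four tangents of a reduced member of the pencil cut on $C_3$ the linearly equivalent divisors $\sum_{j\ne i}v_{ij}$, where the $v_{ij}$ are the six vertices. Hence $2v_{12}\sim2v_{34}$ and $v_{12}-v_{34}\sim v_{24}-v_{13}$. So $v_{12}-v_{34}$ is a class of order two which is independent of the numbering and, by continuity, of the member. For general fixed $d_1,d_2$, the map $\rho^{-1}$ would thus give a rational section of the triple cover of the space of smooth cubics formed by the classes of order two. But this cover is irreducible, since every such class can be brought to $(0,0)-\infty$ on a Legendre cubic. This proves (i).

\medskip
We turn to part (A). As in \cite{To}, the idea is to force tangent lines to become components. Given nonzero binary forms $Q,Q'$ of degree $c+1$ on $S,S'$, let $L(Q,Q')$ be the vector space of equations $F$ which have the form (\ref{bez}) for $S$ with this $Q$, and also for $S'$ with this $Q'$.

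\medskip
{\bf Lemma 2.1.}
{\it Let $X\subset Pon_{c,S}\cap Pon_{c,S'}$ be closed and irreducible with $\dim X\ge2$. If some tangent of $S$ lies in no curve of $X$, then $X\subset\PP(L(Q,Q'))$ for some $Q,Q'$.}

{\it Proof.} Let $\mathcal L$ be the tautological rank-2 bundle of pencils on the normalization $\tilde X$. Its determinant is $\mathcal O(-1)$. Evaluation at the point of contact of the given tangent is everywhere surjective, so it gives an exact sequence
$$0\to\mathcal O(-1)\to\mathcal L\to\mathcal O\to0.$$
By Mumford's theorem \cite{M}, the inverse of an ample line bundle on a normal complex projective variety of dimension at least $2$ has $H^1=0$. So the sequence splits and $\mathcal L$ has a nonzero section. As $\mathcal L$ lies in a trivial bundle, this section is a constant form $Q$, common to all pencils of $X$.

Choose a tangent $m$ of $S'$, not tangent to $S$, which avoids the finitely many points $\varpi(x,y)$ with $Q(x)=Q(y)=0$. If a curve of $X$ contained $m$, then $\iota_m$ would permute the poles of $f=P/Q$, and $m$ would pass through one of these points. So no curve of $X$ contains $m$, and the first paragraph applies to $S'$ as well. \hfill$\Box$

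\medskip
The first assertion of the next lemma is the classical bound for the common solutions of two Laplace equations with distinct characteristics.

\medskip
{\bf Lemma 2.2.}
{\it One has $\dim L(Q,Q')\le4$. If $\ell$ is tangent to $S$ but not to $S'$, the elements of $L(Q,Q')$ vanishing on $\ell$ form a space of dimension at most $2$.}

{\it Proof.} Near a point outside $S$, $S'$ and their common tangents, the parameters $x,y,x',y'$ of the four tangents through a variable point have pairwise independent differentials. Every $F\in L(Q,Q')$ can be written as
$$F=w\,(f(x)-f(y))=w'\,(f'(x')-f'(y'))$$
with $w,w'$ independent of $F$. At a general point $w,w'$ are units and $f,f'$ are regular. If $F$ has order $k\ge1$ there, its initial form lies in $\langle dx^k,dy^k\rangle\cap\langle dx'^k,dy'^k\rangle$. This space has dimension $2$ for $k=1$, dimension $1$ for $k=2$, and is zero for $k\ge3$. Hence $\dim L(Q,Q')\le1+2+1$.

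Now let $F\neq 0$ vanish on $\ell=\ell_{x_0}$, so that $P(x_0)=Q(x_0)=0$. If $x_0$ is a multiple root of $Q$, one more linear condition on $P$ makes $\ell$ a double component. Remark 1.1 for $S'$ forbids this, so the dimension is at most $1$.

If $x_0$ is a simple root, we work at a general point of $\ell$. There $w'$ and $w/(x-x_0)$ are units, and $f,f'$ are regular. Up to scalars, $dx'=dy+\lambda\,dx$ and $dy'=dy+\mu\,dx$ with $\lambda\ne\mu$. Also $\lambda\ne-\mu$, for otherwise the two pairs of tangents would be harmonic and the general tangent $\ell_y$ would pass through the pole of $\ell$ with respect to $S'$. An initial form of degree $k$ is now a multiple of $(dy+\lambda\,dx)^k-(dy+\mu\,dx)^k$ which lies in $\langle dx^k,dx\,dy^{k-1}\rangle$. The coefficient of $dx^2dy^{k-2}$ excludes $k\ge3$. So the dimension is at most $2$. \hfill$\Box$

\medskip
{\it Proof of part (A) of the Proposition.}
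The quadrics $Pon_{2,S}$ and $Pon_{2,S'}$ in $\PP^5$ meet in dimension at least $3$. Adding a multiple of a common tangent gives the lower bound for all $c\geq2$.

Let $\ell,\tilde\ell$ be the tangents to $S$ from a general point of $S'$. They define distinct involutions of $S'$ with a common fixed point, whose product is a nontrivial translation. No nonconstant rational function is invariant under it. By Remark 1.2, no curve of $Pon_{c,S'}$ contains both lines.

Suppose that a component $X$ of the intersection has dimension at least $4$. By the two lemmas some curve of $X$ contains $\ell$. Such curves form the zero set of a section of a rank-2 bundle, so they contain a closed irreducible set $X_1$ of dimension at least $2$. No curve of $X_1$ contains $\tilde\ell$. Lemma 2.1 and the second assertion of Lemma 2.2 now give $\dim X_1\le1$, a contradiction. \hfill$\Box$

\section{The bound on the degree}

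{\it Proof of part (B) of the Proposition.}
Let $F$ be the equation of $C$, and let $\Lambda,\Lambda'$ be its two pencils. The common tangents are the intersection points of the dual conics. Such a point is simple exactly when the tangent touches $S$ and $S'$ at different points. There are three cases:
\begin{enumerate}
\item[(B1)] the dual conics have a simple intersection point;
\item[(B2)] they meet in two double points;
\item[(B3)] they meet in one point of multiplicity four.
\end{enumerate}

{\bf Cases (B1) and (B2).} We expand $F$ in two ways along a common tangent $d$, taken to be simple in (B1). This gives an overdetermined system of linear differential equations whose coefficients have degrees independent of $c$. We then solve it by Cramer's rule, much as in Shidlovskii's lemma in transcendence theory.

Choose the parameter on $S$ so that $d=\ell_0=\{p=0\}$. In (B1) let $\ell_\infty$ be the other tangent to $S$ through $d\cap S'$. In (B2) let it be the other common tangent. Parametrize the tangents $m_t$ of $S'$ by their intersections $(t,0)$ with $d$:
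$$m_t:\quad s=t+p\,\gamma(t)/t .$$
In (B1) we have $\gamma(t)=t\alpha(t)$, where $\alpha$ is a polynomial because $m_t\ne d$ for finite $t$. It has degree $2$ because the $m_t$ form a conic. In (B2) the conic $S'$ is $s^2=4\kappa p$ with $\kappa\ne0,1$, and $\gamma=\kappa$. In both cases put
$$\kappa=\gamma(0)\ne1,\qquad\chi=1-\gamma .$$
Thus $\kappa=0$ in (B1). If $\chi(t)=0$, then $t\neq 0$ and $\ell_t=m_t$ is a common tangent.

Put $\nu=3$ in (B1) and $\nu=1$ in (B2). Let $\mathcal R$ be the ring of series $\sum_{j\ge0}g_j(x)\zeta^j$ with polynomial coefficients satisfying $\deg g_j\le\nu j$. Let $\mathcal R_1$ be the multiplicative group of those with $g_0=1$.

As $d\not\subset C$, exactly one member of $\Lambda$ vanishes at $d\cap S$. Let $e\ge1$ be its order there, and define $e'$ in the same way.

\medskip
{\bf Lemma 3.1.}
{\it There are polynomials $a,b,b'$ and series $V,V_0,V_1,V_0',V_1'\in\mathcal R_1$ such that, with $\xi=1+\zeta\chi(x)V$,
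\begin{equation}\label{main}
V_0\,a(x)+(-\zeta)^eV_1\,b(x)=V_0'\,a(x\xi)+(-\zeta)^{e'}V_1'\,b'(x\xi).
\end{equation}
Here $\Lambda=\langle xa,\,x^{1-e}b\rangle$, and $a$ has order $e-1$ at $0$. In (B1) one has $\deg a=c+1-e'$. At $x=0$, with $\zeta'=\kappa\zeta\xi^{-2}$,
\begin{equation}\label{zero}
1+\zeta=\xi(1+\zeta'),\quad V_0=V_1=\frac1{1-\zeta},\quad V_0'=\xi^{2e'}V_1'=\frac1{1-\zeta'} .
\end{equation}}

{\it Proof.} Both sides of (\ref{main}) will be $F$ at the point $s=x(1+\zeta)$, $p=\zeta x^2$. Write $\Lambda=\langle x^eP_0,Q\rangle$ with $P_0(0)=Q(0)=1$. Formula (\ref{bez}) with $y=\zeta x$ gives the left side, with
$$a=x^{e-1}P_0,\quad b=(-x)^{e-1}Q,\quad V_0=\frac{Q(\zeta x)}{1-\zeta},\quad V_1=\frac{P_0(\zeta x)}{1-\zeta}.$$

The point lies on $m_{x'}$ with $x'=x\xi$ when $(\xi-1)(\xi-\zeta)=\zeta\chi(x\xi)$. As $\deg\chi\le\nu$, iteration gives a solution $\xi\in\mathcal R_1$. We have $\zeta\chi(x\xi)=\zeta\chi(x)+(\xi-1)G$, where $G\in\mathcal R$ has no constant term. Hence $\xi=1+\zeta\chi(x)V$ with $V=(\xi-\zeta-G)^{-1}$. The equation for $\xi$ also gives the first formula in (\ref{zero}).

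In (B2) the second tangent to $S'$ has parameter $y'=\kappa p/x'=\zeta'x'$. The computation made for $S$ then gives the right side of (\ref{main}), with some polynomial in place of $a$.

In (B1) write $t-s+p\alpha(t)=(t-x')(\lambda_0+\lambda_1t)$. Here $\lambda_1$ is a nonzero multiple of $p$, and $\lambda_0-1$ is a linear combination of $p$ and $px'$. The coefficients of this quadratic in $t$ are homogeneous coordinates on the plane. So, with $y'=-\lambda_0/\lambda_1$, formula (\ref{bez}) for $S'$ reads
$$F=\frac{P'(x')\,\lambda_1^{c+1}Q'(y')-Q'(x')\,\lambda_1^{c+1}P'(y')}{\lambda_0+\lambda_1x'} .$$
Since $d=m_\infty$, we may take $\deg Q'=c+1$ and $\deg P'=c+1-e'$. Then $F=W_0P'(x')+p^{e'}W_1Q'(x')$, where $W_0,W_1$ are power series in $p=\zeta x^2$ and $px'=\zeta x^3\xi$ with nonzero constant terms. As $p=\zeta\xi^{-2}x'^2$, this has the form of the right side of (\ref{main}), with multiples of $P'$ and $x^{2e'}Q'$ in place of $a$ and $b'$.

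In both cases (\ref{zero}) can be read off, and setting $\zeta=0$ shows that the first polynomial on the right is $a$. \hfill$\Box$

\medskip
{\bf Lemma 3.2.}
{\it Up to order, $(e,e')$ is $(1,1)$, $(1,2)$, $(1,3)$, $(1,4)$ or $(2,2)$. In (B2) it is $(1,1)$ or $(2,2)$.}

{\it Proof.} Give $s,p$ the weights $1,2$. The part of lowest weight of $F$ is $h_{e-1}(s,p)$. In (B2) it is also proportional to $h_{e'-1}(s,\kappa p)$, so $e=e'\le2$.

In (B1), identity (\ref{main}) shows that $x^{e-1}$ divides $b'$. Its terms of order $e-1$ in $x$ then give $h_{e-1}/s^{e-1}=1+\mbox{const}\cdot z^{e'}$. By Remark 1.3 we get $e\le4$, and $e'=1$ if $e\ge3$. The same holds with the conics interchanged. \hfill$\Box$

\medskip
From now on we name the conics so that $e\le e'$. Let $\theta=x\chi(x)\,d/dx$; it raises degrees by at most $\nu$. We call the symbols $\theta^ia$, $\theta^ib$, $\theta^ib'$ {\bf monomials} and give them the weights $i$, $i+e$, $i+e'$. The weight of a monomial $\mu$ is written $|\mu|$.

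An {\bf expression of weight} $w$ is a formal sum $\sum_{|\mu|\le w}g_\mu(x)\mu$ with polynomial coefficients satisfying $\deg g_\mu\le\nu(w-|\mu|)$. Its {\bf top part} consists of the terms with $|\mu|=w$, whose coefficients are constant. It is a {\bf relation} if it vanishes on the polynomials of Lemma 3.1. Applying $\theta$ to a relation of weight $w$ gives one of weight $w+1$.

The {\bf indicial form} $\bar R$ of an expression $R$ is obtained by putting $x=0$ in the coefficients, replacing $\theta$ by $(1-\kappa)k$, and replacing $a,b,b'$ by indeterminates $\sa,\sbb,\sbb'$. Equivalently, it is the coefficient of $x^k$ in the value of $R$ on $(\sa x^k,\sbb x^k,\sbb'x^k)$. Thus $\overline{\theta R}=(1-\kappa)k\bar R$.

Taylor's formula gives
$$a(x\xi)=\sum_{i\geq 0}\frac{(\zeta V)^i}{i!}\,\theta_ia,\qquad \theta_i=(x\chi)^i\frac{d^i}{dx^i},$$
and similarly for $b'$. Since $\theta_{i+1}=\bigl(\theta-i\frac{d(x\chi)}{dx}\bigr)\theta_i$, the term $\theta_ia$ is an expression of weight $i$ with top part $\theta^ia$. So the coefficient $R_j$ of $\zeta^j$ in the left side of (\ref{main}) minus the right side is a relation of weight $j$. For $j\ge1$ the top part of $-R_j$ is
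\begin{equation}\label{top}
\frac{\theta^ja}{j!}+(-1)^{e'}\frac{\theta^{j-e'}b'}{(j-e')!}-(-1)^e\delta_{je}\,b .
\end{equation}
Here and in (\ref{E}), a term is omitted if $j-e$ or $j-e'$ occurs in it and is negative, and $\kappa^0=1$.

\medskip
{\bf Lemma 3.3.}
{\it For each $j\ge1$ there is a relation of weight $j$ with indicial form
\begin{equation}\label{E}
E_j=(1-\kappa^j)\binom{k-j}{j}\sa+\binom{k-j-e}{j-e}\sbb-\kappa^{j-e'}\binom{k-j-e'}{j-e'}\sbb' .
\end{equation}
Moreover $E_j-(-1)^j\bar R_j$ is a $\CC[k]$-linear combination of the $\bar R_i$ with $i<j$.}

{\it Proof.} By (\ref{zero}), at $x=0$ we have $\zeta'/(1+\zeta')^2=\kappa z$ and $\zeta\xi^{-2}=z(1+\zeta')^2$. Hence $(1+\zeta)^{-k}\sum_i\bar R_i\zeta^i$ equals
$$
\sa H_k(z)+\sbb(-z)^eH_{k-2e}(z)-\sa H_k(\kappa z)-\sbb'(-z)^{e'}H_{k-2e'}(\kappa z).
$$
By Remark 1.3 the coefficient of $(-z)^j$ is $E_j$. So $E_j=\sum_{i\le j}q_{ji}(k)\bar R_i$ with $\deg q_{ji}\le j-i$ and $q_{jj}=(-1)^j$. The required relation is $\sum_iq_{ji}\bigl(\theta/(1-\kappa)\bigr)R_i$. \hfill$\Box$

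\medskip
Put $J=\{1,2,4\}$ if $e'=4$, and $J=\{1,2,3\}$ otherwise. Call the following monomials {\bf basic}, and let $r$ be their number.
$$
\begin{array}{c|c|c|c|c}
(e,e')&(1,1)&(1,2)&(1,3),\ (1,4)&(2,2)\\ \hline
\mbox{basic monomials}&a,\theta a,\theta^2a,b'&a,\theta a,\theta^2a&a,\theta a&a,b'\\
\mbox{sum $\sigma$ of their weights}&4&3&1&2
\end{array}
$$
By (\ref{top}), the monomials of any given weight are spanned by the basic ones of that weight and the top parts of the $\theta^iR_j$ with $j\in J$. For $(1,1)$ this uses the independence of $\frac12\theta^3a-\theta^2b'$ and $\frac16\theta^3a-\frac12\theta^2b'$; the other cases are triangular. By induction on $w$, every expression of weight $w$ can therefore be {\bf reduced} to an expression of weight $w$ in the basic monomials, by subtracting polynomial multiples of the $\theta^iR_j$ with $j\in J$.

A {\bf test point} is a point $(k,\sa,\sbb,\sbb')\in\CC^4$ at which $\bar R_j=0$ for all $j\in J$. Reduction does not change the value of an indicial form at a test point.

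\medskip
{\bf Lemma 3.4.}
{\it Suppose that the values of the indicial forms of $r-1$ relations, of weights $w_1,\dots,w_{r-1}$, at $r-1$ test points form an invertible matrix. Put $N=\sum w_i-\sigma$. Then $c\le3N+e+e'-2$ in (B1), and $c\le N+e-1$ in (B2).}

{\it Proof.} Reduce the relations to $\sum_\mu g_{i\mu}\mu=0$, with $\mu$ basic. By hypothesis the $(r-1)\times r$ matrix $(g_{i\mu})$ has rank $r-1$ at $x=0$. The signed maximal minor $M_\mu$ which omits the column $\mu$ has degree at most $\nu(N+|\mu|)$.

Now regard the monomials as actual polynomials, and let $g$ be the greatest common divisor of the basic ones. By Cramer's rule $(M_\mu)$ is a nonzero polynomial multiple of the vector $(\mu/g)$. Therefore
$$\deg\mu\le\nu(N+|\mu|)+\deg g$$
for basic $\mu$. By reduction, every monomial satisfies this inequality and is divisible by $g$.

Suppose that $g(t)=0$ with $t\neq0$. If $\chi(t)\ne0$, the vanishing of all $\theta^ia$ at $t$ forces $a=0$, which is false. If $\chi(t)=0$, then $a(t)=b(t)=0$ makes $t$ a base point of $\Lambda$, so $C$ contains the common tangent $\ell_t$. This is excluded too. Hence $g$ is a power of $x$ dividing $a$, and $\deg g\le e-1$.

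In (B1) we get $c+1-e'=\deg a\le3N+e-1$. In (B2) both $xa$ and $x^{1-e}b$ have degree at most $N+e$. One of them has degree $c+1$, because $\ell_\infty\not\subset C$. \hfill$\Box$

\medskip
It remains to find the relations and the test points.

{\it The case $e=e'=2$.} At $(k,\sa,\sbb,\sbb')=(5,0,1,1)$ formula (\ref{E}) gives
$$E_1=E_2=E_3=0,\qquad E_4=1-\kappa^2,\qquad E_5=-4(1-\kappa^3).$$
This is a test point, and $E_4$ or $E_5$ is nonzero there. So $N\le3$ and $c\le11$.

\medskip
Now let $e=1$. Put $\eta_j=\binom{k-j-1}{j-1}$ and $L_j=k\sa+j(\sbb-\sa)$. For $k\in\{3,4,5\}$ the number $\eta_j$ vanishes only when $(k,j)$ is $(3,2)$, $(4,3)$, $(5,3)$ or $(5,4)$.

{\it Case (B1) with $e=1$.} Here $jE_j=\eta_jL_j$ for $j\ne e'$. For $k\ne0$ let $T(k,i)$ be the point at which $L_j=j-i$ for all $j$ and $\sbb'$ is determined by $\bar R_{e'}=0$. By Lemma 3.3 the points in the following table are test points.
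$$
\begin{array}{c|l|l|c|c}
e'&\mbox{test points}&\mbox{indicial forms}&N&c\le\\ \hline
1&T(3,3),\ T(4,2),\ T(5,2)&E_4,\ kE_4,\ E_5&10&30\\
2&T(4,1),\ T(5,1)&E_4,\ E_5&6&19\\
3&T(3,1)&E_4&3&11\\
4&T(3,1)&E_3&2&9
\end{array}
$$
In the first three rows $E_4$ is nonzero at the points with $k=3,4$ and zero at those with $k=5$, where $E_5\ne0$. In the last row $E_3\ne0$. So all four matrices are invertible, and Lemma 3.4 gives the last column.

{\it Case (B2) with $e=e'=1$.} Here $jE_j=\eta_j(L_j-\kappa^jL_j')$ with $L_j'=k\sa+j(\sbb'/\kappa-\sa)$. Fix $k\in\{3,4,5\}$. One of $\eta_2,\eta_3$ vanishes, so there is a test point with this $k$ and $(\sa,\sbb,\sbb')\ne0$. At this point $L_j-\kappa^jL'_j$ is a nontrivial combination of the sequences $1,j,\kappa^j,j\kappa^j$, so it cannot vanish for four consecutive $j$. Hence $E_j\ne0$ there for some $j\in\{5,6,7,8\}$.

Multiply this $E_j$ by the monic quadratic polynomial in $k$ which vanishes at the other two of the values $3,4,5$. In this way we obtain three relations of weight at most $10$ with an invertible diagonal matrix. So $N\le26$ and $c\le26$.

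\medskip
{\bf Case (B3).} We show that $c\le3$. Suppose $c\ge4$ and put $n=c+1$. Take the common tangent as $\ell_\infty$. The tangents of $S'$ are then $p=ts-t^2+\mbox{const}$, and by rescaling $t$ we make the constant $1$. Write
$$(y-x)\,F(s,p+\varepsilon)=\sum_{i,j}\pi_{ij}\,x^{n-i}y^{n-j} .$$
For $i>j$, the entry $\pi_{ij}$ is the coefficient of $p^{n-i}h_{i-j-1}$ in $F(s,p+\varepsilon)$. The skew matrix $(\pi_{ij})$ satisfies the Pl\"ucker relations for $\varepsilon=0$ and for $\varepsilon=1$.

Give $s,p$ the weights $1,2$ again. Since $\infty$ is not a base point of $\Lambda$, we may scale $F$ so that its part of highest weight is $p^{n-e}h_{e-1}$, with $1\le e\le n$. Thus $\pi_{e0}=1$, and the other entries with $i>j$ and $i+j\le e$ vanish. The entries with $i+j\le e+1$ do not depend on $\varepsilon$. Those with $i+j=e+2$ change by $\varepsilon$ times the coefficients in
$$\frac{\partial}{\partial p}(p^{n-e}h_{e-1})=(n-e)p^{n-e-1}h_{e-1}-\sum_{1\le i<e/2}(e-2i)\,p^{n-e+i-1}h_{e-1-2i}.$$
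If $2\le e<n$, the Pl\"ucker relation $\pi_{e+1,1}=\pi_{e+1,0}\pi_{e1}$ therefore cannot hold for both values of $\varepsilon$. If $e=n\geq 5$, the same is true of the Pl\"ucker relation $\pi_{e-1,3}=0$. Hence $e=1$.

Now write
$$F(s,p+\varepsilon)=\sum_is^i\bigl(t_ip^{c-i}+u_ip^{c-i-1}+v_ip^{c-i-2}+w_ip^{c-i-3}+\cdots\bigr),\qquad t_0=1.$$
A translation of the parameter on $S$ commutes with $p\mapsto p+\varepsilon$, and we use it to make $\pi_{20}=t_1=0$. By the Pl\"ucker relations, the following polynomials in $\varepsilon$ vanish at $0$ and $1$:
\begin{align*}
G_1&=\pi_{32}+\pi_{30}\pi_{21}=v_0+u_2+2t_4+t_2(u_0+t_2),\\
G_2&=\pi_{52}+\pi_{50}\pi_{21}=v_2+3u_4+9t_6+t_4(u_0+t_2),\\
G_3&=\pi_{43}+\pi_{40}\pi_{31}-\pi_{30}\pi_{41}\\
&=w_0+v_2+2u_4+5t_6+t_3(u_1+2t_3)-t_2(u_2+3t_4).
\end{align*}
With a dot for $d/d\varepsilon$ we have $\dot t_i=0$, $\dot u_i=(c-i)t_i$, $\dot v_i=(c-i-1)u_i$ and $\dot w_0=(c-2)v_0$. This gives
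\begin{gather*}
\dot G_1=(c-1)(u_0+2t_2),\qquad \dot G_2=(c-3)(u_2+4t_4),\\
\dot G_3=(c-2)G_1-(u_2+4t_4)-(c-2)t_2(u_0+2t_2).
\end{gather*}
So $(c-2)G_1$ is the derivative of $G_3+\frac1{c-3}G_2+\frac{c-2}{c-1}t_2G_1$, and therefore $\int_0^1G_1\,d\varepsilon=0$. But $\ddot G_1=c(c-1)$, so $G_1=\binom c2\varepsilon(\varepsilon-1)$, whose integral is not zero. This completes the proof of part (B). \hfill$\Box$

\section{Smooth curves with two conics}

We prove part (iii) of the Theorem.

\medskip
{\bf A sextic.} For $P=x^7+2x^4-5x$ and $Q=x^6-x^3+1$, formula (\ref{bez}) gives
\begin{align*}
F&=p^6-p^3h_3+h_6-2p^4h_1-2p^3+2h_3+5ph_4-5ph_1-5\\
&=(s^3+p^3+1)^2-3(sp+1)^3-3 .
\end{align*}
This is symmetric in $s$ and $p$. So the curve is related both to $s^2=4p$ and to $p^2=4s$.

The curve meets the line at infinity in six distinct points and misses the origin. Consider a finite singular point, and put $G=s^3+p^3+1$. If $G=0$, then $sp+1\ne0$, and $F_s=F_p=0$ forces $s=p=0$. So $G\ne0$, and $sF_s-pF_p=6G(s^3-p^3)$ gives $s^3=p^3$. Using the symmetries $(s,p)\mapsto(\omega s,\omega^{-1}p)$ with $\omega^3=1$, we may assume $s=p\ne0$. Then $s$ is a multiple root of
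$$F(s,s)=s^6-9s^4+4s^3-9s^2-5=(s^2-3)\psi+2(s^3-12s^2+3s-7),$$
whose derivative is $6s\psi$, with $\psi=s^4-6s^2+2s-3$. But the monic polynomials $\psi$ and $s^3-12s^2+3s-7$ are coprime modulo $2$, hence coprime. So the sextic is smooth.

\medskip
{\bf A quintic.} For $P=x^6+x$ and $Q=1-\beta x^5$ we get
$$F_\beta=1+s^5+(\beta-4)s^3p+(3-2\beta)sp^2-\beta p^5 .$$
Let $3\kappa^2+4\kappa+3=0$, $\beta=(3-5\kappa)/2$ and $\beta'=(3-5\kappa^{-1})/2$. Then $F_\beta(s,p)=F_{\beta'}(s,\kappa p)$. For the coefficient of $p^5$ this follows from
$$3\kappa^5-5\kappa^4+5\kappa-3=(\kappa-1)^3(3\kappa^2+4\kappa+3),$$
and for the others it is immediate. So the curve with equation $F=F_\beta$ is related to $s^2=4p$ and to $s^2=4\kappa p$.

It meets the line at infinity in five distinct points. At a finite singular point, $5F-sF_s-2pF_p=0$ gives $\beta p^5=-1$. With $t=s^2/p$, the equations $F_s=0$ and $F=0$ then imply
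$$t^2-\tfrac32(1+\kappa)t+\kappa=0,\qquad t\,\bigl(t^2-\tfrac52(1+\kappa)t+5\kappa\bigr)^2=-4\beta .$$
Embed $\mathbb Q(\kappa)$ in $\mathbb Q_3$ so that $\kappa$ has valuation $1$. The first equation is an Eisenstein equation, so $t$ is a uniformizer of a ramified quadratic extension. In this extension $-4\beta\neq0$ has even valuation, whereas the second equation says that its valuation is odd. So the quintic is smooth. \hfill$\Box$

{\footnotesize
\begin{thebibliography}{LT}
\bibitem[B]{B} W. Barth, Moduli of vector bundles on the projective plane, Invent. Math. 42 (1977), 63--91.
\bibitem[D]{D} G. Darboux, Principes de g\'eom\'etrie analytique, Gauthier-Villars, Paris, 1917.
\bibitem[LT]{LT} J. Le Potier, A. Tikhomirov, Sur le morphisme de Barth, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 573--629; arXiv:math/0003016.
\bibitem[M]{M} D. Mumford, Pathologies III, Amer. J. Math. 89 (1967), 94--104.
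\bibitem[Se]{Se} Y. S\'epulcre, Le degr\'e de la vari\'et\'e des courbes de Poncelet, arXiv:0709.1334.
\bibitem[To]{To} M. Toma, Birational models for varieties of Poncelet curves, arXiv:alg-geom/9601002.
\bibitem[Tr]{Tr} G. Trautmann, Poncelet curves and associated theta characteristics, Expo. Math. 6 (1988), 29--64.
\end{thebibliography}
}
\end{document}
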